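\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Rakhmanov and Szeg\H{o} theorems for SOPs and PSOPs]{Rakhmanov and Szeg\H{o} theorems for (partial-)skew-orthogonal polynomials}
\author{Claude}
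\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the large degree theory of the skew-orthogonal and partial-skew-orthogonal polynomials of the orthogonal ensemble for general measures. Analogues of the theorems of Rakhmanov--Denisov, Remling, M\'at\'e--Nevai--Totik and Szeg\H{o} are proved without any smoothness assumption. Ratio asymptotics hold for every measure with almost everywhere positive density on an interval. They also hold for every doubling measure, a statement which is false for orthogonal polynomials. The proofs rest on bilinear identities for the mean parity of the eigenvalue counting function, and on the Christoffel transformation.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonal polynomials owe much of their usefulness to the fact that their behaviour for large degree hardly depends on the measure. Let $d\mu=w\,dx+d\mu_s$ be a measure on $I=[-2,2]$, with singular part $\mu_s$, and put
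\begin{align*}
\varphi(z)=\frac{z+\sqrt{z^2-4}}{2},\qquad d\omega=\frac{dx}{\pi\sqrt{4-x^2}},
\end{align*}
where $|\varphi|>1$ off $I$. Rakhmanov's theorem \cite{rakhmanov} says that the monic orthogonal polynomials satisfy $p_{n+1}/p_n\to\varphi$ off $I$ as soon as $w>0$ almost everywhere. Denisov \cite{denisov} allowed mass points outside $I$, and Remling \cite{remling} found the version for arbitrary supports. M\'at\'e, Nevai and Totik \cite{mnt} compared the polynomials of $\mu$ and $g\mu$, and Szeg\H{o}'s theorem \cite{szego} gives the asymptotics of $p_n$ itself when $\log w\in L^1(\omega)$. These results also describe Toda-type lattices at infinity, since $p_{n+1}(y)/p_n(y)$ is the coefficient of the Christoffel transformation at $y$.

This article proves the corresponding theorems for the skew-orthogonal polynomials (SOPs) and partial-skew-orthogonal polynomials (PSOPs) of the inner product
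\begin{align}\label{ip}
\langle f,g\rangle=\iint \sgn(y-x)f(x)g(y)\,d\mu(x)\,d\mu(y).
\end{align}
The SOPs govern the orthogonal ($\beta=1$) random matrix ensembles \cite{forrester} and are wave functions of the Pfaff lattice \cite{ahv}. The PSOPs of Chang, He, Hu and Li \cite{chhl} bring in the Pfaffian tau functions of odd order. Li and Yu \cite{ly} gave Christoffel transformations for both families and used them as spectral problems.

Dyson \cite{dyson} asked for a theory of SOPs as workable as that of orthogonal polynomials; see \cite{little} for a recent account. Explicit formulas exist for the classical weights \cite{afnv}, and there are recurrences for the quartic weight \cite{bd} and Riemann--Hilbert problems for polynomial potentials \cite{little,pierce}. Eynard \cite{eynard} derived asymptotics heuristically from Heine-type formulas, and Borot and Guionnet \cite{bg} proved complete expansions off the support for analytic potentials. Related central limit theorems hold for sufficiently differentiable potentials \cite{bls,dmp,johansson}. All these methods differentiate the weight. The classical proofs for general measures use an extremal property or a three term recurrence, and neither is available for \eqref{ip}.

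In Section \ref{sec:parity} we find a substitute. Let $s_n(x)$ be the mean of $(-1)^{\#\{i:\,x_i>x\}}$ in the ensemble with $n$ points. We prove that the Pfaffian tau functions of any compactly supported measure satisfy
\begin{align*}
\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=\frac14\int_\R\big(1-s_n(x)^2\big)\,dx.
\end{align*}
We also show that the ratio of consecutive PSOPs $Q_n$ solves a quadratic equation whose coefficients are integrals of $s_n^2$, $s_ns_{n+1}$ and $s_{n+1}^2$ against Lebesgue measure.

Section \ref{sec:ratio} contains the main result. We show that $s_n\to0$ in measure on the set of \emph{thick} points of $\mu$, which is defined by a weak local condition. If almost every point of $I$ is thick and $\mu$ has only isolated mass points outside $I$, it follows that
\begin{align*}
\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}\to1,\qquad \frac{Q_{n+1}(z)}{Q_n(z)}\to\varphi(z)
\end{align*}
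(Theorem \ref{rakh}). This covers the Rakhmanov--Denisov class. It also covers all doubling measures on $I$, including singular ones, although their orthogonal polynomials need not have ratio asymptotics. For arbitrary compact supports we obtain an analogue of Remling's theorem (Theorem \ref{rem}).

In Section \ref{sec:ct} we combine these results with the Christoffel transformation of \cite{ly}. This gives relative asymptotics (Theorem \ref{rel}) and Szeg\H{o}'s theorem (Theorem \ref{sz}): for every measure on $I$,
\begin{align*}
\sqrt n\,\frac{\tau_{n+1}}{\tau_n}\to2\sqrt\pi\,\exp\int\log w\,d\omega,
\end{align*}
and $Q_n/\varphi^n$ has an explicit limit whenever the right-hand side is positive. Section \ref{sec:con} lists some questions that remain open.

\section{Parity functions of skew-orthogonal and partial-skew-orthogonal polynomials}\label{sec:parity}

This section collects exact identities. Throughout, $\mu$ is a finite positive Borel measure on $\R$ with compact infinite support, $\sgn0=0$, and $\Pi_n$ is the space of real polynomials of degree at most $n$. The Stieltjes transform of a measure $\nu$ is $\int(z-x)^{-1}d\nu(x)$.

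\subsection{Tau functions, SOPs and PSOPs}
With $\Delta(x)=\prod_{i<j}(x_j-x_i)$, put $\tau_0=1$ and
\begin{align*}
\tau_n=\tau_n(\mu)=\frac1{n!}\int|\Delta(x_1,\dots,x_n)|\,d\mu^{\otimes n},\qquad
\lambda_n=\frac{\tau_{n+1}}{\tau_n},\qquad a_n=\frac{\lambda_n}{\lambda_{n-1}}=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}.
\end{align*}
The same integral defines $\tau_n(f\mu)$ for complex $f$. By de Bruijn's formula \cite{debruijn}, $\tau_{2n}=\Pf(0,\dots,2n-1)$ and $\tau_{2n+1}=\Pf(d,0,\dots,2n)$, where $\Pf(i,j)=\langle x^i,x^j\rangle$ and $\Pf(d,j)=\beta_j=\int x^jd\mu$. Let $\E_n$ denote expectation for the probability measure $|\Delta|\,d\mu^{\otimes n}/(n!\,\tau_n)$, and set
\begin{align*}
Q_n(z)=\E_n\prod_{i=1}^n(z-x_i),\qquad q_n=\frac{Q_n}{\lambda_n},\qquad q_{-1}=0.
\end{align*}

\begin{definition}
The parity functions of $\mu$ and their Cauchy transforms are
\begin{align*}
s_n(x)=\E_n\prod_{i=1}^n\sgn(x-x_i),\qquad c_n(z)=\int\frac{s_n(x)}{z-x}\,d\mu(x).
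\end{align*}
\end{definition}

Up to constants, the $s_n$ are the antiderivatives that appear in the usual $\beta=1$ correlation kernel \cite{forrester}. The same products of signs are the spin variables used by Tribe and Zaboronski \cite{tz} for the real Ginibre ensemble.

We have $|s_n|\le1$, with $s_n=1$ to the right of the support and $s_n=(-1)^n$ to its left. Each $s_n$ has bounded variation and equals the mean of its one-sided limits at every point. Hence the rule $d(s_js_k)=s_j\,ds_k+s_k\,ds_j$ holds even when $\mu$ has atoms.

\begin{proposition}\label{basic}
With $f[x_0,\dots,x_n]$ denoting the divided difference,
\begin{align}\label{ds}
ds_n=2q_{n-1}\,d\mu,\qquad \int s_nf\,d\mu=\lambda_n\,\E_{n+1}f[x_0,\dots,x_n].
\end{align}
In particular $s_n\perp\Pi_{n-1}$ in $L^2(\mu)$, $\int s_nq_n\,d\mu=1$, and $c_n(z)=\lambda_n\E_{n+1}\prod_i(z-x_i)^{-1}$.
\end{proposition}
\begin{proof}
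For distinct $x_i$, the derivative of $\prod_i\sgn(x-x_i)$ is $2\sum_i\delta_{x_i}\prod_{j\ne i}\sgn(x_i-x_j)$. After multiplication by $|\Delta|$, the signs turn $\prod_{j\neq i}|x_i-x_j|$ into $\prod_{j\neq i}(x_i-x_j)$. Integration gives the first formula. For distinct $x_0,\dots,x_n$ we have
\begin{align*}
|\Delta(x_1,\dots,x_n)|\,f(x_0)\prod_{i=1}^n\sgn(x_0-x_i)=|\Delta(x_0,\dots,x_n)|\,\frac{f(x_0)}{\prod_{i=1}^n(x_0-x_i)},
\end{align*}
and the left-hand side vanishes when two points coincide. Integrating and symmetrising over the $n+1$ variables gives the second formula.
\end{proof}

Write $(\epsilon f)(y)=\int\sgn(y-x)f(x)\,d\mu(x)$, so that $\langle f,g\rangle=\int g\,\epsilon f\,d\mu$. By \eqref{ds}, $\epsilon q_n-s_{n+1}$ is constant. Since $\epsilon q_n$ takes opposite values at $\pm\infty$, we get
\begin{align}\label{eps}
\epsilon q_{2j}=s_{2j+1},\qquad \epsilon q_{2j+1}=s_{2j+2}-1,\qquad \epsilon\hat q_j=s_{2j+2}-s_{2j},\quad\text{where }\hat q_j=q_{2j+1}-q_{2j-1}.
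\end{align}
Thus $\langle Q_{2j},x^i\rangle=0$ for $i\le2j$, and $\langle Q_{2j+1},x^i\rangle=-\beta_i\tau_{2j+2}/\tau_{2j+1}$ for $i\le2j+1$. These are the relations that define the PSOPs \cite{chhl,ly}. Moreover $\langle\hat q_j,x^i\rangle=0$ for $i\le 2j-1$ and $\langle q_{2j},\hat q_j\rangle=1$, so $(q_{2j},\hat q_j)_{j\le n}$ is a symplectic basis of $\Pi_{2n+1}$. The monic SOPs are therefore
\begin{align}\label{sop}
P_{2n}=Q_{2n},\qquad P_{2n+1}=Q_{2n+1}-a_{2n}a_{2n+1}Q_{2n-1},\qquad \langle P_{2n},P_{2n+1}\rangle=\lambda_{2n}\lambda_{2n+1},
\end{align}
with $P_1=Q_1$. A multiple of $P_{2n}$ may be added to $P_{2n+1}$; we fix the choice \eqref{sop}. The formula $P_{2n}=Q_{2n}$ is the Heine-type formula of \cite{eynard}.

\subsection{Bilinear identities}
For $n\ge1$ and $z\notin\supp\mu$ define
\begin{align*}
G_n=q_{n-1}c_n,\qquad H_n=q_nc_n+q_{n-1}c_{n+1},\qquad W_n=q_nc_n-q_{n-1}c_{n+1}.
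\end{align*}
Directly from these definitions,
\begin{align}\label{quad}
W_n^2=H_n^2-4G_nG_{n+1},\qquad \frac{q_n}{q_{n-1}}=\frac{H_n+W_n}{2G_n}\quad\text{wherever }G_n\ne0.
\end{align}

\begin{theorem}\label{bil}
The function $W_n$ is the Stieltjes transform of $d\nu_n=(q_ns_n-q_{n-1}s_{n+1})\,d\mu$, and
\begin{align}\label{GH}
G_n(z)=\frac14\int\frac{d(s_n^2)(x)}{z-x},\qquad H_n(z)=\frac12\int\frac{d(s_ns_{n+1})(x)}{z-x}.
\end{align}
Consequently, for non-real $z$,
\begin{align}\label{an}
G_n(z)=\frac14\int_\R\frac{1-s_n(x)^2}{(z-x)^2}\,dx,\qquad\text{and}\qquad a_n=\frac14\int_\R\big(1-s_n(x)^2\big)\,dx.
\end{align}
\end{theorem}
\begin{proof}
If $f\in\Pi_n$, then $(f(z)-f(x))/(z-x)$ has degree less than $n$ in $x$. By Proposition \ref{basic},
\begin{align}\label{pull}
f(z)c_n(z)=\int\frac{f(x)s_n(x)}{z-x}\,d\mu(x).
\end{align}
This gives the claim about $W_n$. It also gives \eqref{GH}, because \eqref{ds} implies
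\begin{align*}
4q_{n-1}s_n\,d\mu=d(s_n^2),\qquad 2(q_ns_n+q_{n-1}s_{n+1})\,d\mu=d(s_ns_{n+1}).
\end{align*}
Integration by parts gives the first formula in \eqref{an}. The second follows from $G_n(z)\sim a_nz^{-2}$ as $z\to\infty$.
\end{proof}

\subsection{Sign changes}
We need two positivity properties, both of which come from Rolle's theorem.

\begin{proposition}\label{signs}
Let $\supp\mu$ lie in a compact interval $J$, and let $n\geq1$.
\begin{enumerate}
\item The zeros of $Q_{n-1}$ lie in $J$, and $G_n=a_nm_1m_2$, where $m_1,m_2$ are Stieltjes transforms of probability measures on $J$.
\item $\nu_n$ is a probability measure.
\end{enumerate}
\end{proposition}
\begin{proof}
For fixed $n$ and $z\notin J$, the quantities $\tau_n$, $q_n(z)$ and $c_n(z)$ are weakly continuous in $\mu$, and both assertions pass to weak limits. So we may assume that $d\mu=w\,dx$ on $J$, where $w$ is a polynomial positive on $J$. Then $s_n$ is a polynomial on $J$, and $s_n'=2q_{n-1}w$.

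Since $s_n\perp\Pi_{n-1}$, it changes sign at least $n$ times inside $J$. By Rolle's theorem it does so exactly $n$ times, at points $y_1,\dots,y_n$ which interlace with the zeros of $Q_{n-1}$. Put $Y(z)=\prod(z-y_j)$. By interlacing, $m_1=Q_{n-1}/Y$ is the Stieltjes transform of a probability measure. So is $m_2=Yc_n/\lambda_n$, by \eqref{pull} and $Ys_n\ge0$. This proves (1).

The measure $\nu_n$ has total mass one. Suppose that its density vanishes at an interior point. Then some nontrivial combination $u=\alpha s_n+\alpha's_{n+1}$ has a multiple zero there. Since $u\perp\Pi_{n-1}$, it has at least $n$ sign changes, hence at least $n+2$ zeros counted with multiplicity. So the nonzero polynomial $u'/w\in\Pi_n$ has at least $n+1$ zeros, which is impossible.
\end{proof}

\section{Ratio asymptotics of SOPs and PSOPs}\label{sec:ratio}

By \eqref{quad} and \eqref{GH}, the ratio $q_n/q_{n-1}$ is determined by two parity functions. We now show that these tend to zero wherever the measure is not locally concentrated.

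\subsection{Decay of the parity functions}
Write $B(x,r)=[x-r,x+r]$.

\begin{definition}
A point $x\in\supp\mu$ is \emph{thick} if for every $\delta\in(0,1]$
\begin{align*}
\liminf_{r\downarrow0}\ \inf\left\{\frac{\mu(J)}{\mu(B(x,r))}:\ J\subset B(x,r)\text{ an open interval of length }\delta r\right\}>0.
\end{align*}
\end{definition}

By Lebesgue's differentiation theorem, almost every point with $w(x)>0$ is thick, whatever $\mu_s$ is. If $\mu$ is a doubling measure on an interval, then all interior points are thick. Thickness is preserved when $\mu$ is multiplied by a function bounded above and below by positive constants.

\begin{theorem}\label{decay}
Let $\Sigma$ be a measurable set of thick points of $\mu$. Then $\int_\Sigma s_n(x)^2\,dx\to0$.
\end{theorem}
\begin{proof}
Suppose not. Then there are $b,\delta>0$ such that $|\{x\in\Sigma:|s_n(x)|>b\}|>2\delta$ for infinitely many $n$. Let $m_1,m_2$ be the factors of $G_n$ in Proposition \ref{signs}, and let $m_3=Q_{n-1}'/((n-1)Q_{n-1})$. All three are Stieltjes transforms of probability measures. Kolmogorov's weak type inequality gives $|\{x:|m_j(x+i/n)|>M\}|\le C/M$ with an absolute constant $C$. Take $M=3C/\delta$. For infinitely many $n$, the inequalities
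\begin{align}\label{good}
|s_n(x)|>b,\qquad |m_j(x+i/n)|\le M\quad(j=1,2,3)
\end{align}
then hold on a subset of $\Sigma$ of measure at least $\delta$. As $\Sigma$ is bounded, some $x\in\Sigma$ satisfies \eqref{good} for infinitely many $n$. We fix this $x$, and pass to subsequences of these $n$ without further notice.

\emph{Step 1: rescaling.} Put
\begin{align*}
\mu_n(S)=\frac{\mu(x+S/n)}{\mu(B(x,1/n))},\qquad u_n(t)=s_n(x+t/n),\qquad f_n(\zeta)=\frac{Q_{n-1}(x+\zeta/n)}{|Q_{n-1}(x+i/n)|}.
\end{align*}
By \eqref{ds}, $du_n=\kappa_nf_n\,d\mu_n$ for some constant $\kappa_n>0$.

Thickness gives $\mu(B(x,2r))\le C\mu(B(x,r))$ for small $r$, and therefore for all $r>0$. Hence there is $p$ such that
\begin{align}\label{growth}
\mu_n([-t,t])\le Ct^p\qquad(t\ge1).
\end{align}
Thickness also gives $\liminf\mu_n(J)>0$ for every open interval $J$. So $\mu_n$ converges vaguely to a measure $\mu_\infty$ whose support is $\R$.

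The zeros $t_j$ of $f_n$ are real, and the bound on $m_3$ gives $|\sum_j(i-t_j)^{-1}|\le M$. Taking imaginary parts, $\sum_j|i-t_j|^{-2}\le M$. The inequality $\log|1+v|\le\Re v+|v|^2/2$ now yields
\begin{align*}
\log|f_n(\zeta)|=\sum_j\log\Big|1+\frac{\zeta-i}{i-t_j}\Big|\le M|\zeta-i|+\frac M2|\zeta-i|^2.
\end{align*}
Thus $f_n$ converges locally uniformly to an entire function $f$ with $|f(i)|=1$.

Choose a compact interval $J$ of positive length on which $f$ has no zero. Since $|u_n|\le1$ and $\liminf\mu_n(J)>0$, the constants $\kappa_n$ are bounded. So $\kappa_n\to\kappa\geq0$. By Helly's theorem $u_n\to u$ pointwise, and $du=\kappa f\,d\mu_\infty$ as distributions.

\emph{Step 2: $\kappa=0$.} Let $\Im\zeta>0$. The functions $m_1,m_2$ map the upper half-plane into the lower one. By the Schwarz--Pick lemma and \eqref{good}, $|m_j(x+\zeta/n)|\le C(\zeta)M$. The $a_n$ are bounded by \eqref{an}, so $G_n(x+\zeta/n)$ is bounded. By \eqref{an} and dominated convergence,
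\begin{align*}
\int_\R\frac{1-u(t)^2}{(\zeta-t)^2}\,dt=\lim\frac4n\,G_n(x+\zeta/n)=0.
\end{align*}
This says that the Poisson extension of $u^2$ has zero gradient. So $u^2$ is almost everywhere constant. If $\kappa>0$, then $u$ agrees almost everywhere on $J$ with a strictly monotone function, because $\mu_\infty$ has full support. This is impossible, so $\kappa=0$.

It follows that the variation of $u_n$ on each compact set tends to zero. As $|u_n(0)|>b$, the functions $u_n$ converge locally uniformly to a constant $u\ne0$.

\emph{Step 3: orthogonality.} Let $\supp\mu\subset[-A,A]$. Fix an integer $k$ with $2k>p$, and let $\ell$ be the largest odd integer not exceeding $n/(2k)$. Then
\begin{align*}
F_n(y)=\left(\frac{\sin(\ell\arcsin v)}{\ell v}\right)^{2k},\qquad v=\frac{y-x}{2A},
\end{align*}
is a polynomial of degree $2k(\ell-1)<n$. On $\supp\mu_n$ we have $0\le F_n(x+t/n)\le C(1+|t|)^{-2k}$. Also $F_n(x+t/n)\to(\sin\gamma t/\gamma t)^{2k}$ locally uniformly, with $\gamma=1/(4kA)$. By \eqref{growth} the tails of the following integrals are uniformly small, so Proposition \ref{basic} gives
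\begin{align*}
0=\int u_n(t)F_n(x+t/n)\,d\mu_n(t)\longrightarrow u\int\left(\frac{\sin\gamma t}{\gamma t}\right)^{2k}d\mu_\infty(t)\ne0.
\end{align*}
This contradiction proves the theorem.
\end{proof}

\subsection{One interval}
We can now prove the main result.

\begin{theorem}\label{rakh}
Suppose that almost every point of $I=[-2,2]$ is thick, and that every point of $\supp\mu\setminus I$ is isolated in $\supp\mu$. Then $\tau_{n+1}\tau_{n-1}/\tau_n^2\to1$, and locally uniformly in $\C\setminus\supp\mu$,
\begin{align*}
\frac{Q_{n+1}(z)}{Q_n(z)}\to\varphi(z),\qquad \frac{P_{2n+2}(z)}{P_{2n}(z)}\to\varphi(z)^2,\qquad \frac{P_{2n+1}(z)}{P_{2n}(z)}\to\sqrt{z^2-4}.
\end{align*}
\end{theorem}
\begin{proof}
By Theorem \ref{decay}, $s_n\to0$ in measure on $I$. To treat the complement, note that $s_n\to0$ weakly in $L^2(\mu)$, because $|s_n|\le1$ and $s_n\perp\Pi_{n-1}$. At each atom $y$ of $\mu$ we therefore have $s_n(y-)+s_n(y+)=2s_n(y)\to0$.

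Let $x\notin\supp\mu$, and let $N(x)$ be the finite number of atoms to the right of $x$ if $x>2$, or to its left if $x<-2$. The function $s_n$ is constant between atoms. Crossing them one at a time from $\pm\infty$, we find
\begin{align*}
s_n(x)\to(-1)^{N(x)}\quad(x>2),\qquad (-1)^ns_n(x)\to(-1)^{N(x)}\quad(x<-2).
\end{align*}
Hence $s_n^2\to1_{\R\setminus I}$ and $s_ns_{n+1}\to\sgn(x)1_{\R\setminus I}$, boundedly and in measure. By \eqref{an}, $a_n\to1$. In \eqref{GH}, insert a smooth cutoff equal to one near $\supp\mu$ and integrate by parts. This gives
\begin{align*}
G_n(z)\to\frac1{z^2-4},\qquad H_n(z)\to\frac z{z^2-4}
\end{align*}
locally uniformly off $\supp\mu$.

By \eqref{quad}, the square of $\sqrt{z^2-4}\,W_n(z)$ tends to $1$. This function is holomorphic on the connected set $\overline\C\setminus\supp\mu$ and equals $1$ at infinity, so it tends to $1$ itself. The second formula in \eqref{quad} now gives $q_n/q_{n-1}\to\varphi$. The theorem follows from $Q_n/Q_{n-1}=a_nq_n/q_{n-1}$, from \eqref{sop}, and from $\varphi-\varphi^{-1}=\sqrt{z^2-4}$.
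\end{proof}

\begin{remark}
If $\supp\mu\subset I$, then \eqref{an} reads
\begin{align}\label{concave}
a_n=1-\frac14\int_Is_n^2\,dx\le1.
\end{align}
So $\tau_n$ is log-concave in $n$. The proof above shows that the three statements $a_n\to1$, $s_n\to0$ in $L^2(I)$, and $q_n/q_{n-1}\to\varphi$ are equivalent for such measures. They define the analogue of the Nevai class.
\end{remark}

\begin{remark}
For orthogonal polynomials, the doubling property does not imply ratio asymptotics. To see this, let $\sigma$ be the measure on the unit circle whose Verblunsky coefficients equal $1/2$ at even indices $N_1\ll N_2\ll\cdots$ and vanish otherwise. Keeping only the first $k$ nonzero coefficients gives a continuous positive Bernstein--Szeg\H{o} density $v_k$, and $1/3\le v_{k+1}/v_k\le3$ \cite{simon}.

Choose $\ell_k\downarrow0$ so that $v_k$ varies by at most a factor $2$ on arcs of length $2\ell_k$. The first $N_{k+1}$ moments of $\sigma$ and $v_k$ agree. So for $N_{k+1}$ large enough, their masses agree within a factor $2$ on all arcs of length at least $\ell_k$. Then $\sigma(J)\asymp|J|v_k(\theta)$ whenever $\theta\in J$ and $\ell_{k+1}\le|J|\le2\ell_k$, with absolute constants. Thus $\sigma$ is doubling, and so is its image on $I$ under $x=2\cos\theta$. By the Geronimus relations \cite[Sec.~13.1]{simon}, the squared off-diagonal Jacobi parameters of this image equal $3/4$ infinitely often and $1$ infinitely often.
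\end{remark}

\subsection{General case}
The measure $\nu_n$ plays the role of the normalised measure $p_n^2\,d\mu$. Remling's theorem \cite{remling} implies that limit points of the latter are reflectionless on $\{w>0\}$. The same holds here on the set of thick points.

\begin{theorem}\label{rem}
Let $\Sigma$ be a measurable set of thick points of $\mu$. Then $\liminf a_n\ge|\Sigma|/4$. The Stieltjes transform $W$ of any weak limit point of $(\nu_n)$ satisfies $\Re W(x+i0)=0$ for almost every $x\in\Sigma$.
\end{theorem}
\begin{proof}
The first claim follows from \eqref{an} and Theorem \ref{decay}. For the second, pass to a further subsequence along which the matrices $(s_{n+j}s_{n+k})_{j,k=0,1}$ converge weak-$*$ in $L^\infty(\R)$. The limit $S(t)$ is positive semidefinite, and vanishes almost everywhere on $\Sigma$. Put $M(z)=\int_\R S(t)(z-t)^{-2}dt$. Integrating \eqref{GH} by parts and using \eqref{quad},
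\begin{align*}
M=-\lim\begin{pmatrix}4G_n&2H_n\\2H_n&4G_{n+1}\end{pmatrix},\qquad W^2=-\frac14\det M.
\end{align*}
By Proposition \ref{signs}, each $M_{jj}$ is a constant times a product of two Stieltjes transforms. So it has finite vertical boundary values almost everywhere.

Let $U_j$ be the Poisson extension of $S_{jj}$, so that $|\nabla U_j|=|M_{jj}|/\pi$. For almost every $x\in\Sigma$ we have $U_j(x+i0)=0$, and hence $U_j(x+iy)=O(y)$ as $y\downarrow0$. By monotone convergence, $\int S_{jj}(t)(x-t)^{-2}dt<\infty$. Since $2|S_{01}|\le S_{00}+S_{11}$, dominated convergence gives
\begin{align*}
M(x+i0)=\int_\R\frac{S(t)}{(x-t)^2}\,dt.
\end{align*}
This matrix is real and positive semidefinite, so $W(x+i0)^2\le0$.
\end{proof}

\begin{corollary}\label{gap}
Let $\supp\mu$ consist of finitely many intervals, almost all of whose points are thick. Let $R$ be the monic polynomial with simple zeros at their endpoints. Then every limit point of $q_n/q_{n-1}$ in $\C\setminus\R$ is a rational function of $z$ and $\sqrt{R(z)}$.
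\end{corollary}
\begin{proof}
The functions $s_n$ are constant in each gap. So along a further subsequence $G_n$ and $H_n$ tend to rational functions $G$ and $H$, and $W_n\to W$. Since $\liminf a_n>0$, Proposition \ref{signs} shows that $G$ has no non-real zero. The function $W$ is imaginary on the intervals, and real and decreasing in the gaps. Its exponential Herglotz representation then gives $W=\prod_j(z-\gamma_j)/\sqrt R$, with one $\gamma_j$ in each closed gap. By \eqref{quad} the limit is $(H+W)/(2G)$.
\end{proof}

\section{Applications of the Christoffel transformation}\label{sec:ct}

We now pass from ratios to the polynomials themselves. In this section all measures are supported in $I$, and a measure is called thick if almost every point of $I$ is thick. We write $\Omega=\overline\C\setminus I$. For $\log g\in L^1(\omega)$, the outer function in $\Omega$ with boundary modulus $g$ is
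\begin{align*}
D_g(z)=\exp\left(\sqrt{z^2-4}\int\frac{\log g(x)}{z-x}\,d\omega(x)\right),\qquad D_g(\infty)=\exp\int\log g\,d\omega.
\end{align*}

\subsection{Adjacent families and relative asymptotics}
For $y<-2$, let $Q_n^{(1)}$ and $\tau_n^{(1)}$ belong to the measure $(x-y)\mu$. After a translation, the Christoffel transformation of Li and Yu \cite[Thm.~2.4]{ly} states that
\begin{align}\label{ct}
Q_{n+1}+\xi_nQ_n=(z-y)\big(Q_n^{(1)}+\eta_nQ_{n-1}^{(1)}\big),\qquad
\xi_n=\frac{\tau_n\tau_{n+1}^{(1)}}{\tau_{n+1}\tau_n^{(1)}},\quad
\eta_n=\frac{\tau_{n+2}\tau_{n-1}^{(1)}}{\tau_{n+1}\tau_n^{(1)}},
\end{align}
with $\eta_0=0$. Since $\tau_n^{(1)}=(-1)^n\tau_nQ_n(y)$, Theorem \ref{rakh} determines the limits of these coefficients.

\begin{corollary}
If $\mu$ is thick, then $\xi_n\to|\varphi(y)|$ and $\eta_n\to|\varphi(y)|^{-1}$. The same limits hold for every adjacent family and along the commuting flows, that is, for $(x-y)^m\exp(t_1x+\dots+t_kx^k)\mu$ with real $t_j$.
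\end{corollary}

Put $T_n(z,y)=\tau_n\big((z-x)(y-x)\mu\big)/\tau_{n+2}$ and $T_{-1}=0$. Multiplying \eqref{ct} by $(-1)^n\tau_n^{(1)}/\tau_{n+2}$ gives
\begin{align*}
q_{n+1}(z)q_n(y)-q_n(z)q_{n+1}(y)=(z-y)\big(T_n(z,y)-T_{n-1}(z,y)\big).
\end{align*}
Both sides are polynomials, so this holds for all complex $z$ and $y$. Summing over $n$,
\begin{align}\label{cd}
K_n(z,y):=(z-y)T_n(z,y)=\sum_{k=0}^n\big(q_{k+1}(z)q_k(y)-q_k(z)q_{k+1}(y)\big).
\end{align}

\begin{proposition}\label{Tlim}
If $\mu$ is thick, then locally uniformly for $z,y\in\C\setminus I$,
\begin{align*}
\frac{T_n(z,y)}{q_n(z)q_n(y)}\to\left(1-\frac1{\varphi(z)\varphi(y)}\right)^{-2}.
\end{align*}
\end{proposition}
\begin{proof}
On a compact subset of $\C\setminus I$, Theorem \ref{rakh} gives $|q_k/q_n|\le C\vartheta^{n-k}$ for $k\le n+1$, with $\vartheta<1$. Dominated convergence in \eqref{cd} shows that $K_n(z,y)/(q_n(z)q_n(y))$ tends to $(\varphi(z)-\varphi(y))/(1-\varphi(z)^{-1}\varphi(y)^{-1})$. Now divide by
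\begin{align*}
z-y=(\varphi(z)-\varphi(y))(1-\varphi(z)^{-1}\varphi(y)^{-1}).
\end{align*}
The maximum principle gives uniformity near $z=y$.
\end{proof}

The next proposition replaces the monotonicity of the Christoffel function. For real $z\notin I$ it is related to Purbhoo's stability theorem \cite{purbhoo}, but we need it for complex $z$.

\begin{proposition}\label{mono}
If $n$ is even and $\mu_1\le\mu_2$, then $T_n(z,\bar z;\mu_1)\ge T_n(z,\bar z;\mu_2)$ for all $z\in\C$.
\end{proposition}
\begin{proof}
By continuity we may assume that $z\notin\R$, and that $\mu_1$ and $\sigma=\mu_2-\mu_1$ have polynomial densities positive on $I$. It is enough to show that $T=T_n(z,\bar z)$ has a nonpositive derivative in the direction $\sigma$ at every $d\mu=w\,dx$ of this kind. Denote this derivative by a dot. For fixed $f$ and $g$,
\begin{align}\label{var}
\langle f,g\rangle^{\displaystyle\cdot}=\int(g\,\epsilon f-f\,\epsilon g)\,d\sigma.
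\end{align}
Regrouping \eqref{cd} gives $K_n(z,y)=\sum_{j\le n/2}\big(\hat q_j(z)q_{2j}(y)-q_{2j}(z)\hat q_j(y)\big)$. Hence $f=K_n(z,\cdot)$ satisfies $\langle f,g\rangle=g(z)$ for all polynomials $g$ of degree at most $n+1$. Differentiate this relation with $g$ fixed, and then put $g=\bar f=K_n(\bar z,\cdot)$. The result is $\dot K_n(z,\bar z)=\langle f,\bar f\rangle^{\displaystyle\cdot}$, that is,
\begin{align*}
\dot T=\frac1{\Im z}\int\Im(\bar f\,\epsilon f)\,d\sigma.
\end{align*}
In the direction $\sigma=\mu$, homogeneity gives $\dot T=-2T<0$. So it suffices to prove that $\Im(\bar f\,\epsilon f)$ has no zero in $(-2,2)$.

Suppose that it vanishes at $x_0$. Then for some real $\alpha$, both $v=\Re(e^{i\alpha}f)$ and $u=\epsilon v$ vanish at $x_0$. Since $u'=2vw$, the polynomial $u$ has a multiple zero there. For $g\in\Pi_{n+1}$ we have $\int ug\,d\mu=\Re(e^{i\alpha}g(z))$. So $v\ne0$ and $u\perp|z-x|^2\Pi_{n-1}$, whence $u$ has at least $n$ sign changes in $(-2,2)$.

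Recall that $u(-2)=-u(2)$. If $u(2)\ne0$, the number of sign changes is odd, and so is at least $n+1$. If $u(2)=0$, both endpoints are zeros. In either case the multiple zero brings the total to at least $n+3$ zeros in $I$, counted with multiplicity. By Rolle's theorem $v\in\Pi_{n+1}$ has at least $n+2$ zeros, a contradiction.
\end{proof}

\begin{corollary}\label{comp}
If $\mu_1\le\mu_2$ are thick and $K\subset\Omega$ is compact, then
\begin{align*}
\liminf_{n\to\infty}\ \min_{z\in K}\left|\frac{q_n(z;\mu_1)}{q_n(z;\mu_2)}\right|\ge1.
\end{align*}
\end{corollary}
\begin{proof}
For even $n$ and $K\subset\C$, combine Propositions \ref{Tlim} and \ref{mono}. Theorem \ref{rakh} transfers the bound to odd $n$. The quotient is holomorphic and zero-free in $\Omega$, so the minimum principle covers the point at infinity.
\end{proof}

\begin{theorem}\label{rel}
Let $\mu$ be thick, and let $g$ be continuous and positive on $I$. Then locally uniformly in $\Omega$,
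\begin{align*}
\frac{q_n(z;g\mu)}{q_n(z;\mu)}\to\frac1{D_g(z)}.
\end{align*}
\end{theorem}
\begin{proof}
For $g=|y-x|$ with $y\in\R\setminus I$ we have
\begin{align*}
q_n(z;g\mu)=\sgn(y)\,\frac{T_n(z,y)}{q_{n+1}(y)},\qquad D_g(z)=|\varphi(y)|\left(1-\frac1{\varphi(z)\varphi(y)}\right)^2.
\end{align*}
So the claim follows from Proposition \ref{Tlim} and Theorem \ref{rakh}. It is clear for constant $g$. Since $g\mu$ and $\mu/g$ are again thick, the claim holds on the multiplicative group $\mathcal G$ generated by these functions.

The closure of $\log\mathcal G$ in $C(I)$ is an additive group. For all real $t$ and $|y|>2$ it contains
\begin{align*}
\lim_{N\to\infty}N\log\frac{y+t/N-x}{y-x}=\frac t{y-x}.
\end{align*}
These functions span a dense subspace, so $\log\mathcal G$ is dense. Given $g$ and $\delta>0$, choose $g_0\in\mathcal G$ with $g_0\le g\le e^\delta g_0$. By Corollary \ref{comp}, the modulus of $D_g\,q_n(\cdot\,;g\mu)/q_n(\cdot\,;\mu)$ lies between $e^{-\delta}-o(1)$ and $e^\delta+o(1)$, locally uniformly. So this modulus tends to $1$. The function is holomorphic in $\Omega$ and positive at infinity, so it tends to $1$ itself.
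\end{proof}

\subsection{Growth of the Pfaffian tau functions}
For Lebesgue measure on $I$, Proposition \ref{basic} forces $s_n(x)=L_n(x/2)$ on $I$, where $L_n$ is the Legendre polynomial. With \eqref{concave} this gives
\begin{align}\label{leg}
q_n(z;dx)=\frac14L_{n+1}'(z/2),\qquad a_n(dx)=\frac{2n}{2n+1},\qquad \lambda_n(dx)=\frac{4^{n+1}n!^2}{(2n+1)!}\sim2\sqrt{\frac\pi n}.
\end{align}
Selberg's integral \cite[Ch.~4]{forrester} and Stirling's formula then give
\begin{align}\label{selberg}
\frac{\tau_n(\omega)}{\tau_n(dx)}=\frac{\pi^{1-n}(2n)!}{8^n\,n!\,\Gamma(\frac{n+1}2)^2}=\pi^{-n}e^{O(1)},\qquad n!\,\tau_n(\omega)=n^{n/2}e^{O(n)}.
\end{align}

\begin{proposition}\label{weak}
For every measure $d\mu=w\,dx+d\mu_s$ on $I$,
\begin{align*}
\lim_{n\to\infty}\frac1n\log\frac{\tau_n(\mu)}{\tau_n(dx)}=\int\log w\,d\omega\in[-\infty,\infty).
\end{align*}
\end{proposition}
\begin{proof}
The integral is not $+\infty$, by H\"older's inequality and $w\in L^1(dx)$.

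\emph{Step 1: the lower bound.} We may assume that $\log w\in L^1(\omega)$. Let $n$ be even, and let $\rho_n=\E_n\sum_i\delta_{x_i}$. The derivative of $\log\tau_n$ in the direction $f\mu$ is $\int f\,d\rho_n$. Computing the Pfaffian in the symplectic basis shows that this derivative also equals $\sum_{j<n/2}\langle q_{2j},\hat q_j\rangle^{\displaystyle\cdot}$. By \eqref{var} and \eqref{eps}, $\rho_n=\nu_0+\dots+\nu_{n-1}$, where $\nu_0=\mu/\tau_1$.

Apply this to Lebesgue measure. The Christoffel--Darboux formula gives
\begin{align*}
d\nu_k=\frac1{4(k+1)}\sum_{j=0}^k(2j+1)L_j(x/2)^2\,dx.
\end{align*}
By Bernstein's inequality and Laplace's formula \cite[Thms.~7.3.3, 8.21.2]{szego}, $\rho_n/n\le C\omega$ and $\rho_n/n\to\omega$ weakly. Jensen's inequality therefore gives
\begin{align*}
\log\frac{\tau_n(\mu)}{\tau_n(dx)}\ge\int\log w\,d\rho_n=n\int\log w\,d\omega+o(n).
\end{align*}
The same bound for odd $n$ follows from \eqref{concave} and $a_n(dx)\to1$.

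\emph{Step 2: an energy estimate.} Write $x_i=2\cos\theta_i$, and identify measures on $I$ with even measures on the circle, so that $\omega$ becomes $d\theta/2\pi$. For $0<r<1$,
\begin{align}\label{chord}
|x_i-x_j|=|1-e^{i(\theta_i-\theta_j)}|\,|1-e^{i(\theta_i+\theta_j)}|\le r^{-1}|1-re^{i(\theta_i-\theta_j)}|\,|1-re^{i(\theta_i+\theta_j)}|.
\end{align}
Put $X_k=\sum_i\cos k\theta_i$ and $\mathcal E_r=\sum_{k\ge1}r^kX_k^2/k$. Expanding the logarithms in Fourier series and adding the terms with $i=j$, we obtain
\begin{align*}
|\Delta(x)|\,e^{\mathcal E_r}\le r^{-n^2/2}(1-r)^{-n/2}\prod_{i=1}^n|1-re^{2i\theta_i}|^{-1/2}.
\end{align*}
Each factor of the last product has an integral bounded uniformly in $r$. By \eqref{selberg}, for each $\eta>0$ the ensemble of $\omega$ satisfies
\begin{align}\label{energy}
\E_n\exp\mathcal E_r\le e^{C_\eta n}\qquad\text{for } r=e^{-\eta/n}.
\end{align}

\emph{Step 3: smoothing the measure.} For the upper bound we may replace $\mu$ by $\mu+\delta\omega$ and let $\delta\downarrow0$ at the end. So we assume $\mu\ge\delta\omega$, and put $V=\log(\pi\sqrt{4-x^2}\,w)$. Let $\mathcal P_r$ denote the Poisson integral. Fix $\gamma>0$, and put $r=e^{-\gamma/n}$ and $V_n=\log\mathcal P_r\mu$.

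As a function of one $\theta_i$, $|\Delta|$ equals $|F(e^{i\theta_i})|$ for a polynomial $F$ of degree $2n-2$ with zeros on the circle. By \eqref{chord} and subharmonicity, $|F(e^{i\theta})|\le e^\gamma|F(re^{i\theta})|\le e^\gamma(\mathcal P_r|F|)(\theta)$. Applying this in each variable in turn gives
\begin{align}\label{smooth}
\tau_n(\mu)\le e^{\gamma n}\tau_n(e^{V_n}\omega).
\end{align}

By Fatou's theorem $V_n\to V$ almost everywhere. Since $V_n\ge\log\delta$ and $\int e^{V_n}d\omega=\mu(I)$, the convergence also holds in $L^2$. The explicit form of the Poisson kernel gives
\begin{align}\label{modulus}
|V_n(\theta)-V_n(\theta')|\le2\log\left(1+\frac{|\theta-\theta'|}{1-r}\right).
\end{align}
Write $V_n=\sum_{k\ge0}v_{n,k}\cos k\theta$. By \eqref{modulus}, $\sum k^2v_{n,k}^2=O(n^2)$. By convergence in $L^2$, the tails $\sum_{k>N}v_{n,k}^2$ tend to zero as $N\to\infty$, uniformly in $n$. The Cauchy--Schwarz inequality therefore gives $\sum kv_{n,k}^2=o(n)$.

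\emph{Step 4: the upper bound.} Let $\varrho=e^{-\eta/n}$. By \eqref{modulus}, for large $n$,
\begin{align*}
\|V_n-\mathcal P_\varrho V_n\|_\infty\le C\int_\R\log\Big(1+\frac{2\eta}\gamma|t|\Big)\frac{dt}{1+t^2}.
\end{align*}
Fix $\eta$ so small that the right-hand side is at most $\gamma$. Then for $0<t<1$,
\begin{align*}
\sum_iV_n(\theta_i)\le\gamma n+nv_{n,0}+\sum_{k\ge1}\varrho^kv_{n,k}X_k\le\gamma n+nv_{n,0}+t\,\mathcal E_\varrho+\frac1{4t}\sum_{k\ge1}kv_{n,k}^2.
\end{align*}
By \eqref{energy} and Jensen's inequality, $\E_n\exp(t\mathcal E_\varrho)\le e^{tC_\eta n}$. Together with \eqref{smooth} this yields
\begin{align*}
\limsup_{n\to\infty}\frac1n\log\frac{\tau_n(\mu)}{\tau_n(\omega)}\le2\gamma+tC_\eta+\int V\,d\omega.
\end{align*}
Let $t\downarrow0$ and then $\gamma\downarrow0$. Since $\int V\,d\omega=\log\pi+\int\log w\,d\omega$, the upper bound follows from \eqref{selberg}.
\end{proof}

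\subsection{Strong asymptotics}
Log-concavity in $n$ turns Proposition \ref{weak} into a statement about $\lambda_n$, which is information at $z=\infty$. Corollary \ref{comp} then carries it to all of $\Omega$.

\begin{theorem}\label{sz}
For every measure $d\mu=w\,dx+d\mu_s$ on $I$ with infinite support,
\begin{align}\label{sz1}
\lim_{n\to\infty}\sqrt n\,\frac{\tau_{n+1}}{\tau_n}=2\sqrt\pi\,\exp\int\log w\,d\omega.
\end{align}
If $\log w\in L^1(\omega)$, then $n\langle P_{2n},P_{2n+1}\rangle\to2\pi D_w(\infty)^2$, and locally uniformly in $\Omega$,
\begin{align}\label{sz2}
\frac{Q_n(z)}{\varphi(z)^n}\to\frac{D_w(\infty)}{D_w(z)}\big(1-\varphi(z)^{-2}\big)^{-3/2},\qquad
\frac{P_{2n+1}(z)}{\varphi(z)^{2n+1}}\to\frac{D_w(\infty)}{D_w(z)}\big(1-\varphi(z)^{-2}\big)^{-1/2}.
\end{align}
\end{theorem}
\begin{proof}
By \eqref{concave}, $\lambda_n$ is nonincreasing, so $\lambda_n\le\tau_n^{1/n}$. If $\int\log w\,d\omega=-\infty$, then \eqref{sz1} follows from Proposition \ref{weak} and \eqref{leg}. Otherwise let $e^c$ be the right-hand side of \eqref{sz1}. The same two facts give
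\begin{align*}
\log\tau_n=-\frac n2\log n+\Big(c+\frac12\Big)n+o(n).
\end{align*}
For $k=\lfloor\delta n\rfloor$, monotonicity gives
\begin{align*}
\frac1k\log\frac{\tau_{n+k}}{\tau_n}\le\log\lambda_n\le\frac1k\log\frac{\tau_n}{\tau_{n-k}}.
\end{align*}
Both bounds equal $c-\frac12\log n+O(\delta)+o(1)$. Letting $\delta\downarrow0$ proves \eqref{sz1}.

Now let $\log w\in L^1(\omega)$. Given $\delta>0$, choose a continuous $g>0$ with $\int|\log(g/w)|\,d\omega<\delta$, and put $d\mu_1=\min(w,g)\,dx$. Let $\sigma$ be either $\mu$ or $g\,dx$. All these measures are thick, and $\mu_1\le\sigma$. The function
\begin{align*}
h_n(z)=\log\left|\frac{q_n(z;\mu_1)}{q_n(z;\sigma)}\right|
\end{align*}
is harmonic in $\Omega$. By Corollary \ref{comp}, $h_n\ge-o(1)$ on compact sets. By \eqref{sz1}, $h_n(\infty)=\log(\lambda_n(\sigma)/\lambda_n(\mu_1))$ has a limit which is at most $\delta$. Harnack's inequality gives $\limsup_n\max_K|h_n|\le C_K\delta$ for every compact $K\subset\Omega$, with $C_K$ depending only on $K$.

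Also $|\log|D_g/D_w||\le C_K\delta$ on $K$, and Theorem \ref{rel} compares $g\,dx$ with $dx$. Since $\delta$ is arbitrary, the modulus of $D_w\,q_n(\cdot\,;\mu)/q_n(\cdot\,;dx)$ tends to $1$ locally uniformly. This function is positive at infinity, so it tends to $1$.

Finally, the Laplace--Heine formula \cite[Thm.~8.21.1]{szego} states that $L_n(z/2)\sim\varphi^n(\pi n(1-\varphi^{-2}))^{-1/2}$, locally uniformly off $I$. Differentiating it and using \eqref{leg},
\begin{align*}
q_n(z;\mu)\sim\frac{\sqrt n}{2\sqrt\pi}\,\frac{\varphi(z)^n}{(1-\varphi(z)^{-2})^{3/2}D_w(z)}.
\end{align*}
Multiplying by $\lambda_n$ gives the first limit in \eqref{sz2}. The remaining claims follow from \eqref{sop}.
\end{proof}

\begin{remark}
By \eqref{concave}, formula \eqref{sz1} can be written as the sum rule
\begin{align*}
\lim_{n\to\infty}\sqrt n\,\prod_{k=1}^n\left(1-\frac14\int_Is_k^2\,dx\right)=\frac{2\sqrt\pi}{\mu(I)}\exp\int\log w\,d\omega.
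\end{align*}
Thus $\frac14\int_Is_k^2\,dx$ plays the part of the squared modulus of a Verblunsky coefficient.
\end{remark}

\section{Concluding remarks}\label{sec:con}

For the inner product \eqref{ip}, ratio, relative and strong asymptotics hold under the classical hypotheses of Rakhmanov and Szeg\H{o}, and the first two hold under the weaker hypothesis of thickness. The PSOPs are what makes the argument close, because the identities \eqref{quad}, \eqref{an} and \eqref{cd} link tau functions of even and odd order. The results for SOPs then follow from \eqref{sop}.

The proofs use the fact that $\sgn(y-x)$ inverts differentiation. They say nothing about the symplectic inner product or the Bures kernel $(y-x)/(y+x)$. Two further questions remain for \eqref{ip} itself. One is the behaviour of the polynomials on the support. The other is whether the limit points in Corollary \ref{gap} are always given by the theta function formulas that hold for analytic weights \cite{bg}.

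\small
\begin{thebibliography}{99}
\bibitem{afnv} M. Adler, P. J. Forrester, T. Nagao and P. van Moerbeke. Classical skew orthogonal polynomials and random matrices. \emph{J. Stat. Phys.}, 99 (2000), 141--170.
\bibitem{ahv} M. Adler, E. Horozov and P. van Moerbeke. The Pfaff lattice and skew-orthogonal polynomials. \emph{Int. Math. Res. Not.}, 1999, 569--588.
\bibitem{bls} F. Bekerman, T. Lebl\'e and S. Serfaty. CLT for fluctuations of $\beta$-ensembles with general potential. arXiv:1706.09663.
\bibitem{bd} C. Benassi and M. Dell'Atti. Skew-orthogonal polynomials for a quartic Freud weight: two classes of quasi-orthogonal polynomials. arXiv:2604.22616.
\bibitem{bg} G. Borot and A. Guionnet. Asymptotic expansion of beta matrix models in the multi-cut regime. arXiv:1303.1045.
\bibitem{debruijn} N. G. de Bruijn. On some multiple integrals involving determinants. \emph{J. Indian Math. Soc.}, 19 (1955), 133--151.
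\bibitem{chhl} X.-K. Chang, Y. He, X.-B. Hu and S.-H. Li. Partial-skew-orthogonal polynomials and related integrable lattices with Pfaffian tau-functions. \emph{Comm. Math. Phys.}, 364 (2018), 1069--1119.
\bibitem{denisov} S. A. Denisov. On Rakhmanov's theorem for Jacobi matrices. \emph{Proc. Amer. Math. Soc.}, 132 (2004), 847--852.
\bibitem{dmp} C. Dworaczek Guera, R. Memin and M. Pain. CLT for $\beta$-ensembles with Freud weights, application to the KLS conjecture in Schatten balls. arXiv:2511.05386.
\bibitem{dyson} F. J. Dyson. A class of matrix ensembles. \emph{J. Math. Phys.}, 13 (1972), 90--97.
\bibitem{eynard} B. Eynard. Asymptotics of skew orthogonal polynomials. \emph{J. Phys. A}, 34 (2001), 7591--7605.
\bibitem{forrester} P. J. Forrester. \emph{Log-Gases and Random Matrices}. Princeton University Press, 2010.
\bibitem{johansson} K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.}, 91 (1998), 151--204.
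\bibitem{ly} S.-H. Li and G.-F. Yu. Christoffel transformations for (partial-)skew-orthogonal polynomials and applications. arXiv preprint, August 2020.
\bibitem{little} A. Little. A Riemann--Hilbert approach to skew-orthogonal polynomials of symplectic type. \emph{SIGMA}, 20 (2024), 076.
\bibitem{mnt} A. M\'at\'e, P. Nevai and V. Totik. Extensions of Szeg\H{o}'s theory of orthogonal polynomials, II and III. \emph{Constr. Approx.}, 3 (1987), 51--72 and 73--96.
\bibitem{pierce} V. U. Pierce. A Riemann--Hilbert problem for skew-orthogonal polynomials. \emph{J. Comput. Appl. Math.}, 215 (2008), 230--241.
\bibitem{purbhoo} K. Purbhoo. Total nonnegativity and stable polynomials. arXiv:1611.07548.
\bibitem{rakhmanov} E. A. Rakhmanov. On the asymptotics of the ratio of orthogonal polynomials, II. \emph{Math. USSR Sb.}, 46 (1983), 105--117.
\bibitem{remling} C. Remling. The absolutely continuous spectrum of Jacobi matrices. \emph{Ann. of Math.}, 174 (2011), 125--171.
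\bibitem{simon} B. Simon. \emph{Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2. American Mathematical Society, 2005.
\bibitem{szego} G. Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society, 1975.
\bibitem{tz} R. Tribe and O. Zaboronski. Averages of products of characteristic polynomials and the law of real eigenvalues for the real Ginibre ensemble. arXiv:2308.06841.
\end{thebibliography}

\end{document}
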